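\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sect}[1]{\par\vspace{.4cm}\noindent{\bf #1}\par\nopagebreak\vspace{.15cm}}
\newcommand{\thm}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\begin{document}

\begin{center}
{\bf ON THE YANGIAN STRUCTURE OF DIFFERENTIAL CALCULUS \\
ON QUANTUM GROUPS AND QUANTUM SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.4cm}

{\small
A differential calculus with classical dimensions in all degrees,
covariant under any non-triangular quantization of a simple Lie group, is
shown to have a hidden Yangian symmetry. Its quasiclassical limit
determines a canonical Lax matrix on the cotangent bundle, which obeys the
Sklyanin bracket and is rational in the spectral parameter. Every
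irreducible family of non-zero poles of this matrix produces an invariant
vector field. For spaces with an open orbit and no such fields, the
quasiclassical calculi are classified by generically finite Poisson maps
from the cotangent bundle to slices in the affine Grassmannian. This
accounts for the special position of $GL_q(N)$, strengthens the no-go
theorem for bicovariant calculi, and yields a large family of examples.}

\vspace{.5cm}

\sect{I. \ Introduction}

In Woronowicz's differential calculus on quantum groups~\cite{Wo} the
spaces of forms usually have the wrong dimensions. The group $GL_q(N)$ is a
well-known exception. There functions, forms, Lie derivatives and inner
derivations make up an algebra of classical size~\cite{SWZ}, which Radko and
Vladimirov~\cite{RV} obtained, together with the Cartan identity, as the
cross-product of the differential complex with its dual. Simple groups have
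no such bicovariant calculus~\cite{AIP,BS,BM}. Yet calculi with classical
dimensions do occur if one asks for one-sided covariance~\cite{Wo2}, or
replaces the group by a vector space~\cite{WZ} or an irreducible flag
manifold~\cite{HK}. So one would like to know what algebraic structure is
responsible for classical dimensions.

In this paper we show that such a structure is the Yangian. We take an
arbitrary smooth variety $M$ with an action of a simple Lie algebra $\g$, and
an arbitrary flat deformation of its de Rham algebra which is covariant
under a non-triangular quantization of $\g$. No ansatz for the commutation
relations is made. From these data we construct a series
\begin{equation}\label{1}
L(u)=1+\mu\,u^{-1}+L^{(2)}u^{-2}+\ldots
\end{equation}
on $T^*M$ with values in the adjoint group of $\g$. Here $\mu$ is the
moment map and $L^{(k)}$ has degree $k$ in the momenta. For the {\em
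canonical} Poisson bracket it obeys
\begin{equation}\label{2}
(u-v)\,\{L_1(u),L_2(v)\}_0=[\,L_1(u)L_2(v),\,t\,]\,,
\end{equation}
where $t$ is the Casimir tensor. This is the defining relation of the
classical limit of the Yangian~\cite{Dr,KWWY}, although no spectral
parameter was present in the problem.

After the preparations of Sect.~II, we construct $L(u)$ in Sect.~III
(Theorem~A). In Sect.~IV we prove that it is rational and describe its poles
(Theorem~B). In Sect.~V the construction is inverted. This gives a
classification in terms of the affine Grassmannian (Theorem~C), which covers
every homogeneous space with a self-normalizing isotropy algebra. No-go
results and earlier work are discussed in Sect.~VI, and examples in
Sect.~VII.

All our arguments concern the first order in the deformation parameter.
Thus Theorems~A and~B and the no-go results constrain every quantum
calculus, whereas the existence statements produce Poisson brackets on
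forms. We do not quantize these brackets, nor the relation (\ref{2}).

\sect{II. \ Poisson calculus and the cotangent bundle}

Let $\g$ be a complex simple Lie algebra and $G$ its adjoint group. Both are
regarded as consisting of matrices, through the adjoint representation. Every
non-triangular Lie bialgebra structure on $\g$ has the form~\cite{Dr}
\begin{equation}\label{3}
\delta(\xi)=[\xi\otimes1+1\otimes\xi,\,r]\,,\qquad
r=a_i\otimes b_i=-b_i\otimes a_i\,,
\end{equation}
where, for a suitable non-zero invariant symmetric tensor
$t=e_a\otimes e^a$, both $r^\pm=r\pm\frac12t$ satisfy
\begin{equation}\label{4}
[r^\pm_{12},r^\pm_{13}]+[r^\pm_{12},r^\pm_{23}]+[r^\pm_{13},r^\pm_{23}]=0\,.
\end{equation}
Repeated indices are summed, and $(\,,)$ is the invariant form on $\g$ dual
to $t$.

Let $M$ be a smooth irreducible complex variety of dimension $n$ on which
$\g$ acts by vector fields. For a tensor $s=\sum a\otimes b\in\g\otimes\g$
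and functions or forms $F,H$ we write
\begin{equation}\label{5}
s(F,H)=\sum(aF)(bH)\,,\qquad s(F)=\sum a\,(bF)\,.
\end{equation}
The second expression takes values in $\g$.

By a {\em covariant calculus of classical dimension} we mean a structure of
differential graded algebra on $\Omega_M[[h]]$ which reduces to the de Rham
algebra at $h=0$, together with an action of a quantized enveloping algebra of
$(\g,\delta)$. The action must preserve degrees, commute with the differential,
reduce to Lie derivatives at $h=0$, and satisfy
$x\triangleright(\alpha\beta)=(x_{(1)}\triangleright\alpha)
(x_{(2)}\triangleright\beta)$. Divide the graded commutator by $h$ and put
$h=0$. The result is a graded Poisson bracket of degree zero on $\Omega_M$
such that
\begin{gather}
d\{\alpha,\beta\}=\{d\alpha,\beta\}+(-1)^{|\alpha|}\{\alpha,d\beta\}\,,
\label{6}\\
\xi\{\alpha,\beta\}-\{\xi\alpha,\beta\}-\{\alpha,\xi\beta\}
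=\delta(\xi)(\alpha,\beta)\,,\qquad\xi\in\g\,.\label{7}
\end{gather}
We call any such bracket a {\em Poisson calculus}
(cf.~\cite{CH,Ha,BM}).

As in the cross-product construction, it is useful to pass from forms to the
dual variables. Let $Y=T^*M$, with the canonical bracket
$\{p_i,x^j\}_0=\delta_i^j$. The {\em weight} of a tensor field on $Y$ is its
eigenvalue under the Euler field $E=p_i\,\partial/\partial p_i$, so that
$\{\,,\}_0$ has weight $-1$. A vector field $\zeta$ on $M$ is the same as a
function $\mu_\zeta$ of weight one. The algebra $\g$ acts on $Y$ by
$\xi F=\{\mu_\xi,F\}_0$, and the moment map is $\mu=e_a\,\mu_{e^a}$.

\thm{Lemma 1}{Poisson calculi on $M$ correspond bijectively to
brackets $\{\,,\}_1$ of weight zero on $Y$ such that
\begin{equation}\label{8}
\{\,,\}_u=u\,\{\,,\}_0+\{\,,\}_1
\end{equation}
is a Poisson bracket for every $u$ and
\begin{equation}\label{9}
\xi\{F,H\}_u-\{\xi F,H\}_u-\{F,\xi H\}_u=\delta(\xi)(F,H)\,.
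\end{equation}}

(A letter as subscript always refers to the pencil (\ref{8}).) The lemma is an
instance of the Legendre transformation of~\cite{MX,Ro}. The algebra of
multiderivations of $\Omega_M$ is locally the free graded commutative algebra
over the functions with odd generators $dx^i$, $\partial_i$ and even generators
$\imath_i$, the inner derivations. The polyvector fields on $Y$ have odd
generators $\partial/\partial p_i$, $\partial_i$ and even generators $p_i$.
The substitution
\begin{equation}\label{10}
dx^i\mapsto-\partial/\partial p_i\,,\qquad
\partial_i\mapsto\partial_i\,,\qquad \imath_i\mapsto p_i
\end{equation}
preserves products and Schouten brackets. It fixes functions, and sends
$\imath_\zeta$ to $\mu_\zeta$ and $d$ to minus the canonical bivector. These
elements generate the algebra under the two operations, so (\ref{10}) does
not depend on coordinates. The Lie derivative $[d,\imath_\zeta]$ goes to
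$\{\mu_\zeta,\cdot\,\}_0$; in other words, the Cartan identity becomes the
moment map condition. Biderivations of degree zero go to bivectors of
weight zero. The Jacobi identity, (\ref{6}) and (\ref{7}) are equations on
the Schouten brackets of the biderivation with itself, with $d$ and with
Lie derivatives. They turn into the Jacobi identity for $\{\,,\}_1$, its
compatibility with $\{\,,\}_0$, and (\ref{9}). This proves the lemma.

By (\ref{3}), condition (\ref{9}) says that the bracket
\begin{equation}\label{11}
\langle F,H\rangle=\{F,H\}_1-r(F,H)
\end{equation}
is $\g$-invariant. We shall also use repeatedly that {\em a function of
positive weight which is central for $\{\,,\}_0$ vanishes}, since it is
constant.

\sect{III. \ The Lax matrix}

\thm{Theorem A}{For every Poisson calculus there is a unique series
$L(u)=1+\sum_{k\ge1}L^{(k)}u^{-k}$, with $L^{(k)}$ a regular matrix function
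of weight $k$ on $T^*M$, such that for all functions $F$
\begin{equation}\label{12}
u\,\{L(u),F\}_0+\langle L(u),F\rangle
=\tfrac12\bigl(t(F)L(u)+L(u)\,t(F)\bigr)\,.
\end{equation}
It takes values in $G$, has $L^{(1)}=\mu$, is equivariant,
\begin{equation}\label{13}
\xi L(u)=[L(u),\xi]\,,
\end{equation}
and satisfies the Yangian relation {\rm(\ref{2})}.}

Uniqueness is clear, because (\ref{12}) expresses $\{L^{(k+1)},\cdot\,\}_0$
through $L^{(k)}$. Its first step reads $\{L^{(1)},F\}_0=t(F)$, whence
$L^{(1)}=\mu$. To prove existence we construct Lu's moment map~\cite{Lu} for
all members of the pencil at once.

From (\ref{9}) and (\ref{3}),
$$
r^\pm(\{F,H\}_u)-\{r^\pm(F),H\}_u-\{F,r^\pm(H)\}_u
=[r^\pm_{12}+r^\pm_{13},\,r^\pm_{23}](F,H)\,,
$$
where the second and third tensor factors act on $F$ and $H$. By (\ref{4})
this can be written as
\begin{equation}\label{14}
\{F,r^\pm(H)\}_u-\{H,r^\pm(F)\}_u-r^\pm(\{F,H\}_u)=[r^\pm(F),r^\pm(H)]\,.
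\end{equation}
Note that the Jacobi identity has not been used here.

The bracket $\{\,,\}_u$ is non-degenerate over Laurent series in $u^{-1}$.
Hence there is a unique $\g$-valued 1-form $A^\pm$ whose value on each field
$\{F,\cdot\,\}_u$ is $r^\pm(F)$. By homogeneity
$A^\pm=\sum_{k\ge1}A^\pm_ku^{-k}$ with $A_k^\pm$ of weight $k$.
Equation (\ref{14}) and the Jacobi identity give $dA^\pm=A^\pm\wedge A^\pm$.
We now solve
\begin{equation}\label{15}
d\Phi^\pm=A^\pm\Phi^\pm\,,\qquad \Phi^\pm=1+\sum_{k\ge1}\Phi_k^\pm u^{-k}\,,
\end{equation}
by induction, omitting the signs. If (\ref{15}) holds below order $k$, then
$d(A\Phi)=A\wedge(A\Phi-d\Phi)$ shows that
$\beta_k=\sum_{j\ge1}A_j\Phi_{k-j}$ is closed. This form has weight $k$, so it
is the differential of $\Phi_k=k^{-1}\imath_E\beta_k$. The solution obeys
$-u\,\partial_u\Phi=(\imath_EA)\Phi$, an equation with coefficients in $\g$,
and therefore takes values in $G$.

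Put $L=\Phi^-(\Phi^+)^{-1}$. Since $\{F,\Phi^\pm\}_u=r^\pm(F)\Phi^\pm$, we
have
\begin{equation}\label{16}
\{F,L\}_u=r^-(F)L-L\,r^+(F)\,.
\end{equation}
Let $\xi\cdot L=\xi L+[\xi,L]$ denote the total action of $\g$ on matrix
functions. Then $r(F,L)=[r(F),L]+(a_iF)\,b_i\cdot L$, and (\ref{16}) becomes
\begin{equation}\label{17}
u\,\{L,F\}_0+\langle L,F\rangle
=\tfrac12\bigl(t(F)L+L\,t(F)\bigr)+(a_iF)\,b_i\cdot L\,.
\end{equation}
Suppose that $\g\cdot L^{(k)}=0$, which is true for $k=0$. Then the
coefficient of $u^{-k}$ in (\ref{17}) shows that the map
$F\mapsto\{L^{(k+1)},F\}_0$ is equivariant. So the entries of
$\xi\cdot L^{(k+1)}$ are central, and they vanish. This proves (\ref{13}),
and (\ref{17}) reduces to (\ref{12}).

It remains to find the brackets of $L$ with itself. Write
$L_1=L(u)\otimes1$ and $L_2=1\otimes L(v)$. Take for $F$ in (\ref{12}) the
entries of $L(v)$ and use (\ref{13}). Then do the same with the two
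factors interchanged. We get
\begin{align}
u\,\{L_1,L_2\}_0+\langle L_1,L_2\rangle
&=\tfrac12\bigl(L_2\,t\,L_1-L_1\,t\,L_2+[L_1L_2,t]\bigr)\,,\label{18}\\
v\,\{L_1,L_2\}_0+\langle L_1,L_2\rangle
&=\tfrac12\bigl(L_2\,t\,L_1-L_1\,t\,L_2-[L_1L_2,t]\bigr)\,.\label{19}
\end{align}
The difference of these equations is (\ref{2}), and Theorem~A is proved.
Their sum gives a formula for later use:
\begin{equation}\label{20}
\langle L_1,L_2\rangle=\frac12\,(L_2\,t\,L_1-L_1\,t\,L_2)
-\frac{u+v}{2(u-v)}\,[L_1L_2,t]\,.
\end{equation}

\sect{IV. \ Rationality and poles}

The Yangian is infinite-dimensional and $Y$ is not. This forces $L(u)$ to be
rational. Let $K=\C(Y)$. Recall that a rational $G$-valued function of $u$,
defined over $K$, has at each $z\in\bar K$ a unique {\em type}: the dominant
coweight $\omega_z$ for which it lies in
$G[[u-z]]\,(u-z)^{\omega_z}\,G[[u-z]]$. We call $\omega=\sum_z\omega_z$ its
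total type, and denote by $\rho$ the half-sum of the positive roots.

\thm{Theorem B}{The Lax matrix of a Poisson calculus is rational in $u$, and
its total type satisfies $\rho(\omega)\le\dim M$. Let
\begin{equation}\label{21}
P(u)=u^m+c_1u^{m-1}+\ldots+c_m\ \in K[u]
\end{equation}
run over the irreducible factors, other than $u$, of its denominators. Then
each $c_k$ is a regular $\g$-invariant function of weight $k$ on $T^*M$. The
invariant vector fields $c_1$ on $M$ attached to the different factors are
linearly independent.}

For a polynomial $Z(u)\in\g\otimes K[u]$ define a derivation of $K$ by
\begin{equation}\label{22}
V_ZF=\mathrm{res}_u\bigl(Z(u),\,\{L(u),F\}_0\,L(u)^{-1}\bigr)\,,
\end{equation}
where $\mathrm{res}_u$ is the coefficient of $u^{-1}$. Split
$Z'=L^{-1}ZL$ into its polynomial part $Z'_+$ and the remainder $Z'_-$.
Multiply (\ref{2}) by $L_1^{-1}$ on the right and pair the first factor
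with $Z(u)$:
$$
\bigl(Z(u),\{L_1,L_2\}_0L_1^{-1}\bigr)=\frac{L(v)Z'(u)-Z(u)L(v)}{u-v}\,.
$$
Expanding in powers of $v/u$ and taking the residue, we obtain
\begin{equation}\label{23}
V_ZL(v)=L(v)Z'_+(v)-Z(v)L(v)=-L(v)Z'_-(v)\,.
\end{equation}
Hence the kernel of the $K$-linear map $Z\mapsto V_ZL$ is the $K[u]$-module
$$
\Lambda=\{Z\in\g\otimes K[u]\ :\ L^{-1}ZL\in\g\otimes K[u]\}\,.
$$
The derivations of $K$ over $\C$ form a $K$-space of dimension $2n$, so
$\Lambda$ has codimension at most $2n$. It therefore contains $Q(u)\,\g$ for
some non-zero polynomial $Q$. Thus $L^{-1}\xi L$ is rational for all
$\xi\in\g$, and so is $L$, because $G$ is the adjoint group. A point $z$
contributes $\sum_{\alpha>0}\alpha(\omega_z)$ to the codimension of $\Lambda$.
Consequently
\begin{equation}\label{24}
\dim_K\{V_ZL\ :\ Z\in\g\otimes K[u]\}=2\rho(\omega)\le2n\,.
\end{equation}

We turn to the poles. Take the valuation of $K$ given by a prime divisor of
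$Y$, and extend it to a complete algebraically closed field. The
coefficients $L^{(k)}$ are integral, so the series $L(u)$ converges for
$|u|>1$ and has no poles there. Hence the roots of $P$ are integral, and so
are the $c_k$. As $Y$ is smooth, the $c_k$ are regular functions.

Now let $D$ be a derivation of $K[u]$ such that the entries of $DL$ are
$K[u]$-linear combinations of the entries of $L$. Then
\begin{equation}\label{25}
P\ \text{ divides }\ DP\,,
\end{equation}
since otherwise $D$ would raise the order of the pole of $L$ at $P$. We use
this three times. The derivation $E+u\,\partial_u$ kills $L$, so it
multiplies $P$ by $m$, and $c_k$ has weight $k$. For $D=\xi\in\g$, allowed by
(\ref{13}), the polynomial $DP$ has degree less than $m$, so $\xi P=0$.
Lastly, (\ref{12}) allows $D_F=u\{\cdot\,,F\}_0+\langle\cdot\,,F\rangle$, and
comparison of the coefficients of $u^m$ gives
\begin{equation}\label{26}
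D_FP=\{c_1,F\}_0\,P\,.
\end{equation}
Suppose that $\sum_j\lambda_jc_1(P_j)=0$ with $\lambda_j\in\C$. By (\ref{26})
every $D_F$ kills the series $S=\sum_j\lambda_j\log(P_j/u^{m_j})$ in $u^{-1}$.
The first non-zero coefficient of $S$ would be central and of positive
weight, so $S=0$. The residue of $\partial_uS$ at a root of $P_j$ is
$\lambda_j$, and hence all $\lambda_j$ vanish. Theorem~B is proved.

We call a Poisson calculus {\em polynomial} if $L(u)$ is a polynomial in
$u^{-1}$. By Theorem~B, every Poisson calculus is polynomial when $M$ has no
non-zero invariant vector field. Additional symmetry sharpens this.

\thm{Lemma 2}{Let a second Lie bialgebra $\h$ act on $M$, commuting with
$\g$, and let {\rm(\ref{7})} hold for $\h$ as well. Then $L(u)$ and the
functions $c_k$ are $\h$-invariant.}

Indeed, assume that $L^{(k)}$ is $\h$-invariant, and apply $\eta\in\h$ to the
coefficient of $u^{-k}$ in (\ref{12}). The failure of $\langle\,,\rangle$ to
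be $\eta$-invariant contributes $\delta_\h(\eta)(L^{(k)},F)$, which is zero.
So $\eta L^{(k+1)}$ is central and vanishes. Then (\ref{25}) gives $\eta P=0$.

\sect{V. \ Slices in the affine Grassmannian}

We first recall the necessary geometry. The group $G_1[[u^{-1}]]$ of
$G$-valued series with constant term $1$ is an open subset of
$\Gr=G((u^{-1}))/G[u]$. For a dominant $\omega$ in the coroot lattice put
$\Gr^\omega=G[u]\,u^\omega$ and
\begin{equation}\label{27}
W_\omega=\Gr^\omega\cap G_1[[u^{-1}]]\,,\qquad
X_\omega=\overline{\Gr^\omega}\cap G_1[[u^{-1}]]\,.
\end{equation}
Thus $W_\omega$ consists of the series (\ref{1}) which are polynomial in
$u^{-1}$ and have type $\omega$ at $u=0$. Its closure $X_\omega$ is an
irreducible affine variety of dimension $2\rho(\omega)$, and the complement
of $W_\omega$ has codimension at least two. The ring $\C[X_\omega]$ is
generated by the entries of the $L^{(k)}$, to which we give weight $k$.
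By~\cite[Sect.~2, in particular Theorems~2.5 and~2.7]{KWWY}, formula
(\ref{2}) defines a Poisson bracket on $X_\omega$, the subset $W_\omega$ is a
symplectic leaf, and $X_\omega$ has symplectic singularities.

Such singularities are rational Gorenstein~\cite{Be}. Therefore every regular
2-form on the smooth locus extends to a resolution~\cite{Na,GKKP}. A dominant
morphism from a smooth variety lifts to a proper resolution outside a subset of
codimension two. We conclude:

\thm{Lemma 3}{If $f:Y\to X_\omega$ is dominant and $\beta$ is a regular
2-form on $W_\omega$, then $f^*\beta$ extends to a regular form on $Y$.}

Call a morphism $f:T^*M\to X_\omega$ a {\em chart} if it is dominant,
generically finite, Poisson for $\{\,,\}_0$, preserves weights, and has
$f^*L^{(1)}=\mu$. We say that $M$ has an open orbit if $\g$ spans $T_xM$ for
some $x$.

\thm{Theorem C}{Every chart $T^*M\to X_\omega$ is the Lax matrix of a unique
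Poisson calculus on $M$. Conversely, if $M$ has an open orbit, the Lax matrix
of every polynomial Poisson calculus is a chart. In particular, if $M$ has an
open orbit and no non-zero invariant vector field, then Poisson calculi on $M$
are in bijection with charts $T^*M\to X_\omega$, where $\omega$ runs over
the finite set of dominant elements of the coroot lattice with
$\rho(\omega)=\dim M$.}

The last hypothesis holds for all $G/H$ with $\mathrm{Lie}\,H$ equal to its
normalizer in $\g$. Examples are flag varieties, semisimple orbits and symmetric
spaces.

We begin with the second assertion. A polynomial Lax matrix is a morphism
$f:Y\to G_1[[u^{-1}]]$ which sends the generic point to $\Gr^\omega$ and the
zero section to $1$. So $\omega$ is in the coroot lattice and
$f(Y)\subset X_\omega$. By Theorem~A the map $f$ is Poisson, and by (\ref{24})
it is dominant. We have to show that its generic fibres are finite.

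Let $\sigma$ and $\sigma_Y$ be the symplectic forms of $W_\omega$ and $Y$.
By Lemma~3, the equation
\begin{equation}\label{28}
\sigma_Y(\Pi a,b)=f^*\sigma(a,b)
\end{equation}
defines an endomorphism $\Pi$ of $TY$ which is regular everywhere. Over
$W_\omega$, the map $f$ is a Poisson map of symplectic manifolds, so there
$\Pi$ is the orthogonal projector onto $(\ker df)^\perp$. This subspace has
dimension $2\rho(\omega)$. It contains the fields $\{\mu_\xi,\cdot\,\}_0$,
because $\mu$ is pulled back from $X_\omega$. By continuity, at {\em every}
point of $Y$ the operator $\Pi$ is a self-adjoint idempotent of trace
$2\rho(\omega)$ which fixes these fields. Take a point $x$ of the open orbit,
regarded as a point of the zero section. The image of $\Pi$ at $x$ is a
symplectic subspace of $T_xY$ which contains the Lagrangian subspace $T_xM$. It
must be the whole of $T_xY$. Thus $\rho(\omega)=n$, and $f$ is a chart.

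For the first assertion, we construct the pencil on $X_\omega$ itself. Let
$\g$ act on $X_\omega$ with Hamiltonians $(\xi,L^{(1)})$. By (\ref{2}) this
action is (\ref{13}). Now read (\ref{12}) as the definition of
$\langle L^{(k)},\cdot\,\rangle$. It assigns a derivation of $\C[X_\omega]$ to
each generator. Its values on generators are given by (\ref{18}), and hence,
in view of (\ref{2}), by (\ref{20}). The right-hand side of (\ref{20}) changes
sign when $(1,u)$ and $(2,v)$ are interchanged. So the relations among the
generators are respected in the first argument as well as in the second, and
$\langle\,,\rangle$ is a well-defined skew biderivation of $\C[X_\omega]$. It
is invariant and has weight zero. Define $\{\,,\}_1$ by (\ref{11}). Then
(\ref{9}), (\ref{14}) and (\ref{16}) hold on $X_\omega$.

Let us check the Jacobi identity. The Jacobiator of $\{\,,\}_u$ is a
trivector of the form $uC_1+C_2$. Applying (\ref{16}) twice, we find
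$$
\{F,\{H,L\}_u\}_u-\{H,\{F,L\}_u\}_u-\{\{F,H\}_u,L\}_u=N^-L-LN^+\,,
$$
where $N^\pm$ is the left-hand side of (\ref{14}) minus its right-hand side,
that is, zero. So $(uC_1+C_2)(F,H,L(u))=0$ for all $F$ and $H$. In particular,
\begin{equation}\label{29}
(uC_1+C_2)(F,L_2,L_1)=0=(vC_1+C_2)(F,L_2,L_1)\,.
\end{equation}
Subtracting, we see that $C_1$, and then $C_2$, vanish on the generators.

Finally, let $f$ be a chart. Over $W_\omega$ it is \'etale and symplectic, so
$\langle\,,\rangle$ lifts to $f^{-1}(W_\omega)$. Lowering the indices of
$\langle\,,\rangle$ with $\sigma$ gives a 2-form $\beta$ on $W_\omega$. The
lift is obtained from $f^*\beta$ by raising the indices with $\sigma_Y$, and by
Lemma~3 it is regular on all of $Y$. The conditions of Lemma~1 hold on a dense
open set, hence everywhere. We obtain a Poisson calculus, and by (\ref{12}) its
Lax matrix is $f$. It is the only such calculus, since (\ref{12}) prescribes
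$\langle L,\cdot\,\rangle$ and the differentials of the coefficients of $L$
span the generic cotangent space of $Y$. This completes the proof.

\sect{VI. \ Comparison with other approaches}

Poisson brackets on forms were studied by Chu and Ho~\cite{CH}.
Hawkins~\cite{Ha} identified them with flat torsion-free contravariant
connections of zero metacurvature. Beggs and Majid~\cite{BM} and Majid and
Tao~\cite{MT} treated the covariant problem on a group, where the first-order
part amounts to a pre-Lie product on $\g^*$. Brackets of weight zero on
cotangent bundles were considered by Mitric~\cite{Mi}. These works are the
closest to ours in their setting. We have not found the Yangian or the affine
Grassmannian in this context in the literature.

Several of our tools are borrowed. For a fixed $u$, equation (\ref{12}) is the
group-valued moment map condition of~\cite{AKM}. Its expansion in $u$ is a
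matrix analogue of Magri's recursion~\cite{Ma}. Pencils containing an
$r$-matrix bracket go back at least to~\cite{KRR}. Formula (\ref{23}) is the
usual dressing action, and the description of the leaves of (\ref{2}) by types
of singularities is known~\cite{HM,KWWY,Sh}.

The known no-go theorems~\cite{AIP,BS,BM} assume full two-sided covariance.
Our results give a stronger statement, valid for any space with an open orbit.

\thm{Corollary}{Let $M$ have an open $\g$-orbit and carry a Poisson calculus
which is also covariant under a non-trivial commuting action of a Lie
bialgebra $\h$. Then some non-zero vector field on $M$ commutes with both
$\g$ and $\h$.}

If there were no such field, the calculus would be polynomial by Theorem~B
and Lemma~2, and $L$ would be generically finite by Theorem~C. But $L$ is
constant along the orbits of $\h$, again by Lemma~2, which is a contradiction.

Take $M$ to be a simple group, with $\g$ acting by left translations and a
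non-zero $\h\subset\g$ by right translations. The corollary says that $\h$
has a non-zero centralizer in $\g$. For $\h=\g$ this is the known absence of
bicovariant calculi of classical dimension. Moreover, {\em a left-covariant
calculus of classical dimension is never right-covariant even under a quantum
Borel subgroup}, whatever non-triangular quantization is chosen.

Polynomiality alone can be an effective obstruction. Let $M$ be the complex
sphere in $\C^N$, $N\ge5$, and $\g=\mathfrak{so}_N$. There are no invariant
vector fields, so $L$ is a polynomial in $u^{-1}$. A generic covector is fixed
by $\mathfrak{so}_{N-2}$. By (\ref{13}) the value of $L(u)$ at this covector
lies in the connected centralizer of $\mathfrak{so}_{N-2}$, which is a torus. A
polynomial map from a line to a torus is constant, and we get $\mu=0$, which is
false. So these spheres have no covariant calculus of classical dimension, for
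any choice of the Poisson structure on functions.

\sect{VII. \ The case of $GL_q(N)$, and minuscule chains}

Let us return to the setting of~\cite{RV}. Suppose that $M$ is a connected
reductive group with Lie algebra $\g\oplus\mathfrak z$, where $\mathfrak z$ is
central. Let it carry a Poisson calculus covariant under left translations by
$\g$ and under all right translations. By Lemma~2, $L$ is a function of the
left momentum $X\in(\g\oplus\mathfrak z)^*$ only. Thus {\em the Lax matrix of a
bicovariant calculus is an evaluation homomorphism of the classical Yangian}.

This singles out type $A$ without any case analysis. By (\ref{24}),
$2\rho(\omega)$ does not exceed the dimension of a generic coadjoint orbit,
which is the number of roots. For generic $X$ in the Cartan subalgebra,
$L(u)$ lies in the maximal torus by (\ref{13}). So
$L(u)=\prod_j(u-z_j)^{\nu_j}$, with distinct $z_j$ and non-zero coweights
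$\nu_j$. The collection of the $\nu_j$ is non-empty and does not depend on the
generic $X$, so it is stable under the Weyl group. Let $O$ be an orbit in it.
Then
\begin{equation}\label{30}
\sum_{\alpha>0}\ \sum_{\nu\in O}|\alpha(\nu)|\ \le\ 2\rho(\omega)\ \le\
\sum_{\alpha>0}2\,.
\end{equation}
Each reflection moves at least two elements of $O$, so by (\ref{30}) it moves
exactly two. The Weyl group acts on $O$ faithfully and transitively, and is
generated by transpositions. Hence it is a symmetric group, and
$\g=\mathfrak{sl}_N$. The standard evaluation homomorphism is the image in
$PGL_N$ of
\begin{equation}\label{31}
1+X/u\,,\qquad X\in\mathfrak{gl}_N\,,
\end{equation}
which has the same form as the matrix $1-\lambda X$ of Lie derivatives
in~\cite{SWZ,RV}. Here $P(u)=\det(u+X)$, and $c_1=\mathrm{tr}\,X$ generates the
centre of $GL_N$. So the central direction, which cannot be removed from the
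bicovariant calculus, is the vector field demanded by Theorem~B.

We end with a supply of charts. Choose dominant coweights
$\nu_0=0,\nu_1,\ldots,\nu_m=0$, each zero or minuscule, with
$\nu_{i-1}\ne\nu_i$. Let $G/P_i$ be the $G$-orbit of $u^{\nu_i}$ in $\Gr$. It
is a point or an irreducible flag manifold, and all the $P_i$ contain a common
Borel subgroup. Consider the smooth projective variety
\begin{equation}\label{32}
M=\Bigl\{(x_i)\in\prod_iG/P_i\ :\
(x_{i-1},x_i)\in G/(P_{i-1}\cap P_i)\ \text{ for all } i\Bigr\}\,.
\end{equation}

\thm{Proposition}{Each variety {\rm(\ref{32})} carries a Poisson calculus,
for every non-triangular Lie bialgebra structure on $\g$.}

The difference $\nu_i-\nu_{i-1}$ takes the values $0,\pm1$ on roots, so it is
conjugate to a minuscule coweight $\omega_i$. Put $\omega=\sum\omega_i$. Let
$\mathcal C$ be the smooth projective variety of chains
$x_0=1,x_1,\ldots,x_m$ in $\Gr$ whose consecutive terms are in relative
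positions $\omega_i$. Its open subset $\tilde X$, given by $x_m\in X_\omega$,
is a symplectic resolution of $X_\omega$~\cite[Theorem~2.9]{KWWY}. The
rescaling of $u$ acts on $\mathcal C$, preserves $\tilde X$, and fixes
$M\subset\tilde X$ pointwise.

At the chain $(u^{\nu_i})$ the $i$-th step contributes the tangent vectors
\begin{equation}\label{33}
e_\alpha\,u^{\alpha(\nu_{i-1})}\,,\qquad\alpha(\nu_i-\nu_{i-1})=1\,.
\end{equation}
For $\alpha>0$ we have $\alpha(\nu_{i-1})=0$. These vectors have weight zero
and span the tangent space of $P_{i-1}/(P_{i-1}\cap P_i)$. For $\alpha<0$ we
have $\alpha(\nu_{i-1})=-1$, and the weight is one. So $M$ is a component of the
fixed locus, with all normal weights equal to one. By~\cite{BB} its attracting
set $U$ is open in $\mathcal C$ and is a vector bundle over $M$. It lies in
$\tilde X$, which is open, stable under rescaling, and contains $M$.

The symplectic form $\sigma$ on $U$ has weight one, so $\sigma=d\,\imath_E\sigma$.
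The 1-form $\imath_E\sigma$ has weight one and vanishes on $E$. In fibre
coordinates $y^i$ it therefore equals $a_{ij}(x)\,y^i\,dx^j$, and the matrix
$(a_{ij})$ is invertible because $\sigma$ is non-degenerate. This identifies
$U$ with $T^*M$, symplectically and $G$-equivariantly. The functions $L^{(1)}$
and $\mu$ are Hamiltonians of weight one for the same action, so they agree.
Thus $U\to X_\omega$ is a chart, and Theorem~C proves the proposition.

For $m=2$ the varieties (\ref{32}) are the irreducible flag manifolds, where
quantum calculi are known~\cite{HK}. For $\mathfrak{sl}_N$ they are the
varieties of sequences of subspaces of $\C^N$, of any length and any prescribed
dimensions, in which each subspace contains or is contained in the next. They
include all products of flag varieties; for full flags compare~\cite{OS}.
The algebras $G_2$, $F_4$ and $E_8$ have no minuscule coweights, and the
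construction gives nothing for them. We do not know whether they admit a
Poisson calculus on any variety with a non-trivial action.

\end{document}
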